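\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\begin{center}
{\large\bfseries Counting Berg partitions by following one endpoint}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Siemaszko and Wojtkowski showed that a hyperbolic automorphism of $\T^2$ has
$\lfloor (k+l+m+n)/2\rfloor$ nonequivalent Berg partitions with a given
connectivity matrix $(k,l,m,n)$. We give a short proof, valid for all signs of
the eigenvalues at once. It rests on the fact that, when the unstable boundary
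has the Markov property, the stable boundary can be tested at a single point.
\end{abstract}

\section{Introduction}

Markov partitions first appeared in the work of Berg \cite{Be} and of Adler and
Weiss \cite{A-W} on automorphisms of the two-dimensional torus. Sinai \cite{Si}
and Bowen \cite{Bo} then made them a general tool of hyperbolic dynamics. The
simplest examples consist of two rectangles, and Siemaszko and Wojtkowski
\cite{S-W1} named them {\it Berg partitions}. Their main theorem says that the
number of nonequivalent Berg partitions with a given connectivity matrix is the
integer part of half the sum of its entries.

The purpose of this paper is a simpler proof of that theorem
(Theorem~\ref{main}). The boundary of the partition consists of a stable segment
$J^s$ and an unstable segment $J^u$. The endpoints of each lie inside the other,
but the segments never cross. It follows at once (Lemma~\ref{key}) that if the
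image of $J^u$ covers $J^u$, then the partition is Markov exactly when one
endpoint of that image lies on $J^s$. As the image slides along $J^u$, the
endpoint sweeps out a segment. The length of this segment tells us how many
times it meets $J^s$, and that is the required count, up to a central symmetry.

We turn to earlier work. Adler \cite{Ad} constructed a Berg partition from a
nonnegative matrix, and Snavely \cite{Sn} related the connectivity matrices to
the automorphism. Anosov, Klimenko and Kolutsky \cite{A-K-K} classified such
partitions by means of continued fractions. The first proof of the counting
theorem, in \cite{S-W1}, enumerates lattice points in polygons, with three
different constructions according to the signs of the eigenvalues.

The closest work, and the simplest proof known to us, is the second proof of
Siemaszko and Wojtkowski \cite{S-W2}. We share its plan: keep the partition
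fixed, slide the image of $J^u$, find $k+l+m+n-1$ positions, and pair them by
the central symmetry. (The same number counts Sturmian substitutions,
\cite{Se}.) In \cite{S-W2} the positions are shown to be Markov by tracking both
endpoints of $J^s$. This needs a proposition on the letter content of windows in
a Sturmian tiling, deduced from a theorem on palindromes, which in turn uses the
fan of lattice bases and Klein's sail. Negative trace is then handled by a
further argument. The contribution of the present paper is that Lemma~\ref{key}
makes all of these steps unnecessary. The definitions, Lemma~\ref{spines} and
Proposition~\ref{matrix} are known from \cite{S-W1} and \cite{S-W2}. We prove
what we need of them, so no result of either paper is assumed.

\section{Bi-partitions and their spines}

Let $L\subset\R^2$ be a lattice with no nonzero vector on a coordinate axis, and
let $\pi:\R^2\to\T^2=\R^2/L$ be the projection. Horizontal and vertical lines
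project injectively, and vertical half-lines have dense images. Two segments in
$\T^2$ that have the same direction and a common point can therefore be compared
as intervals of one line. The {\it interior} of a segment is the segment without
its endpoints.

A basis $e=(v,p)$, $f=(-u,q)$ of $L$ is {\it admissible} if $p,q>0$ and $uv>0$.
The ratio $p/q$ is irrational, since $L$ has no nonzero horizontal vector. Let
$R_1$ and $R_2$ be the open rectangles with horizontal and vertical sides whose
diagonals join $0$ to $(u,p)$ and to $(-v,q)$, respectively (Fig.~1). Exchanging
$e$ and $f$ exchanges $R_1$ and $R_2$, so in this section we may take $u,v>0$.

The bottoms of the rectangles fill $[-v,u]\times\{0\}$. So do their tops, after
translation by $-e$ and $-f$. Hence $\pi(\overline R_1\cup\overline R_2)$ is a
closed set invariant under upward motion, and it must be all of $\T^2$. The
total area $up+vq=\det(e,f)$ is the area of the torus. Thus the translates of
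$R_1$ and $R_2$ by $L$, which we call {\it tiles}, are disjoint, and their
closures cover the plane. The two left sides fill $\{0\}\times[0,p+q]$ once that
of $R_2$ is moved by $e$. The two right sides fill it once that of $R_1$ is
moved by $f$.

\begin{definition}
The pair $\{\pi R_1,\pi R_2\}$, and each of its translates, is a
{\it bi-partition} with basis $(e,f)$. Its {\it spines} are the segments
\[
J^s=\pi\big([-v,u]\times\{0\}\big),\qquad
J^u=\pi\big(\{0\}\times[0,p+q]\big),
\]
translated along with it.
\end{definition}

The complement of the two rectangles in $\T^2$ is $J^s\cup J^u$, so a
bi-partition determines its spines.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.8cm]
\filldraw[fill=gray!15] (0,0) rectangle (1.618,1.618);
\filldraw[fill=gray!35] (-1,0) rectangle (0,1);
\node at (0.809,0.809) {$R_1$};
\node at (-0.5,0.5) {$R_2$};
\draw[very thick] (-1,0)--(1.618,0) node[right] {$J^s$};
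\draw[very thick] (0,0)--(0,2.618);
\node[left] at (0,2) {$J^u$};
\draw (0,1.618)--(2.618,1.618);
\draw (-2.618,1)--(0,1);
\draw (-1.618,2.618)--(1,2.618);
\draw (-2,-1.618)--(0.618,-1.618);
\draw (-0.382,-2.618)--(2.236,-2.618);
\draw (-1.382,-4.236)--(1.236,-4.236);
\draw[dashed,thick] (0,0)--(0,-4.236);
\node[left] at (0,-3.4) {$S$};
\foreach \y in {0,-1.618,-2.618,-4.236} {\fill (0,\y) circle (2pt);}
\end{tikzpicture}

\medskip
{\small Fig.~1. A bi-partition, some lifts of $J^s$, and the segment $S$ of
Section~\ref{count}, for $(k,l,m,n)=(2,1,1,1)$.}
\end{figure}

\begin{lemma}\label{spines}
{\rm (a)} The endpoints of each spine are interior points of the other spine.
No point is interior to both.

{\rm (b)} Every bi-partition has a translate $\PP$ with $-\PP=\PP$.
\end{lemma}

\begin{proof}
(a) The four endpoints are $0$ and, modulo $L$,
\[
(0,p+q)\equiv(u-v,0),\qquad (-v,0)\equiv(0,p),\qquad (u,0)\equiv(0,q).
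\]
This gives the first claim. Directly above an interior point of $J^s$ other than
$0$ lies an open rectangle, so such a point is not interior to $J^u$. The point
$0$ is an endpoint of $J^u$.

(b) The half-turn $z\mapsto(u-v,0)-z$ takes $R_1$ to $R_1-e$ and $R_2$ to
$R_2-f$. Move its center to the origin.
\end{proof}

\section{Berg partitions of a toral automorphism}

Let $\D$ be a hyperbolic automorphism of $\T^2$. We use coordinates in which it
lifts to $D=\operatorname{diag}(\mu,\lambda)$ with $|\lambda|=1/|\mu|>1$, and we
write $\varepsilon$ for the sign of $\lambda$. The lattice $L$ has no nonzero
vector on an axis, because powers of $D$ or $D^{-1}$ would shrink it to $0$
within $L$. For $w\in\T^2$ put $\D_wz=\D z+w$, so that $\D_0=\D$.

\begin{definition}
A bi-partition is a {\it Berg partition} for $\D_w$ if
\[
\D_wJ^s\subset J^s\qquad\text{and}\qquad \D_wJ^u\supset J^u .
\]
The {\it connectivity matrix} of a Berg partition for $\D$ is
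$C=\left[\begin{smallmatrix}k&l\\ m&n\end{smallmatrix}\right]$, whose $(i,j)$
entry is the number of tiles of type $R_j$ met by a lift of the image of the
$i$-th rectangle. We say that a partition has connectivity matrix $C$ if this is
so for one of the two orderings of its rectangles.
\end{definition}

\begin{proposition}\label{matrix}
{\rm (a)} If a Berg partition for $\D$ has basis $(e,f)$ and, in the
corresponding ordering, connectivity matrix $C$, then
\begin{equation}\label{rel}
\varepsilon De=ke+lf,\qquad \varepsilon Df=me+nf .
\end{equation}

{\rm (b)} If $C$ has nonnegative entries and $D$ is represented in some basis of
$L$ by $\pm C^T$, then \eqref{rel} holds in some admissible basis.
\end{proposition}

\begin{proof}
(a) Lift the image of the first rectangle to an open rectangle $Q$, of height
$|\lambda|p$. Its projection misses $\D J^u\supset J^u$, so a tile that meets
$Q$ covers its full width. The top and bottom of $Q$ project into
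$\D J^s\subset J^s$, so such a tile extends neither above nor below $Q$. The
tiles meeting $Q$ therefore form a stack, and $|\lambda|p=kp+lq$. This says that
the lattice vector $\varepsilon De-ke-lf$ is horizontal, so it is zero. The same
argument applies to $f$.

(b) Write the given basis as $e=(v,p)$, $f=(-u,q)$. Then $(p,q)^T$ and
$(v,-u)^T$ are eigenvectors of $C$ with eigenvalues $\pm\lambda$ and $\pm\mu$.
Since $\mu$ is not an integer, $C$ is not triangular. By the Perron--Frobenius
theorem $\pm\lambda>0$, the numbers $p,q$ have the same sign, and $v,-u$ have
opposite signs. So one of $(e,f)$ and $(-e,-f)$ is admissible, and it satisfies
\eqref{rel}.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Suppose that $\D_wJ^u\supset J^u$, and let $a$ be either endpoint of $J^u$. Then
$\D_wJ^s\subset J^s$ if and only if $\D_wa\in J^s$.
\end{lemma}

\begin{proof}
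The condition is necessary because $a\in J^s$. Conversely, let $K^s$ and $K^u$
be the images under $\D_w$ of the interiors of $J^s$ and $J^u$. By
Lemma~\ref{spines}(a) they are disjoint, and $\D_wa\in K^s$. Also $K^u$ contains
the interior of $J^u$, and hence both endpoints of $J^s$. So the horizontal
segment $K^s$ meets $J^s$ and avoids its endpoints. It therefore lies in $J^s$,
and so does its closure $\D_wJ^s$.
\end{proof}

\section{Berg partitions with a prescribed connectivity matrix}\label{count}

\begin{definition}
Two Berg partitions for $\D$ are {\it equivalent} if a homeomorphism of $\T^2$
commuting with $\D$ carries one to the other, as unordered pairs of rectangles.
\end{definition}

These homeomorphisms are exactly the maps
\begin{equation}\label{cent}
z\mapsto Mz+c,\qquad M\ \text{diagonal},\quad ML=L,\quad \D c=c .
\end{equation}
This is due to Arov \cite{Ar} and to Adler and Palais \cite{A-P}, and the proof
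is brief. Write a lift as $M+\psi$, with $M$ linear, $ML=L$, and $\psi$
periodic. Commutation gives $MD=DM$ and $\psi\circ D=D\psi+\mathrm{const}$. So
$M$ is diagonal, and the oscillation of each coordinate of $\psi$ is unchanged
on multiplication by $|\mu|$ or $|\lambda|$. Hence $\psi$ is constant, and its
projection $c$ is fixed by $\D$.

\begin{theorem}[Siemaszko and Wojtkowski]\label{main}
Let $C=\left[\begin{smallmatrix}k&l\\ m&n\end{smallmatrix}\right]$ have
nonnegative integer entries, and let the hyperbolic automorphism $\D$ be
conjugate in $GL(2,\Z)$ to $C^T$ or to $-C^T$. Then the Berg partitions for $\D$
with connectivity matrix $C$ form exactly
\[
\left\lfloor\frac{k+l+m+n}{2}\right\rfloor
\]
equivalence classes.
\end{theorem}

By Proposition~\ref{matrix}(a), no other matrix $C$ occurs as a connectivity
matrix.

\begin{proof}
Put $N=k+l+m+n$. Using Proposition~\ref{matrix}(b) and Lemma~\ref{spines}(b),
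fix a bi-partition $\PP=-\PP$ whose basis $(e,f)$ satisfies \eqref{rel}. Let
\[
X=\{w\in\T^2:\ \PP\ \text{is a Berg partition for}\ \D_w\}.
\]

\medskip\noindent
{\it Step 1. The set $X$ has $N-1$ points.}
The vertical segment $\D_wJ^u$ has length $|\lambda|(p+q)$. Name the endpoints
$a,b$ of $J^u$ so that $\D_wa$ is its lower end. This choice does not depend on
$w$. Let $S$ be the closed vertical segment of length $(|\lambda|-1)(p+q)$ that
prolongs $J^u$ downwards (Fig.~1). Then $\D_wJ^u\supset J^u$ if and only if
$\D_wa\in S$. By Lemma~\ref{key}, the map $w\mapsto\D_wa$ is a bijection of $X$
onto $S\cap J^s$.

The upper end of $S$ is an endpoint of $J^u$, so it lies on $J^s$. The lower end
lies on $J^s$ too. Indeed, choose $w$ so that $\D_wa$ is this point. Then
$\D_wb$ is the upper end of $J^u$, which is on $J^s$. Lemma~\ref{key}, applied
to $b$, gives $w\in X$, and so $\D_wa\in J^s$.

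The finite set $S\cap J^s$ thus cuts $S$ into open pieces that avoid both spines
and have both ends on $J^s$. Each piece crosses one of the rectangles from
bottom to top. If $i$ pieces have length $p$ and $j$ pieces have length $q$,
then by \eqref{rel}
\[
ip+jq=(|\lambda|-1)(p+q)=(k+m-1)p+(l+n-1)q .
\]
Since $p/q$ is irrational, there are $i+j=N-2$ pieces, and hence $N-1$ points.

\medskip\noindent
{\it Step 2. The equivalence classes correspond to the sets $\{w,-w\}$,
$w\in X$.}
A Berg partition with connectivity matrix $C$ has a basis $(e',f')$ satisfying
\eqref{rel}. The linear map taking $(e',f')$ to $(e,f)$ preserves $L$ and
commutes with $D$. It is therefore diagonal, and carries the rectangles of the
one basis to those of the other. So each class contains a translate $\PP+t$.
Conversely, a translate of $\PP$ that is a Berg partition for $\D$ has
connectivity matrix $C$, again by Proposition~\ref{matrix}(a).

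Put $w(t)=\D t-t$. The map $t\mapsto w(t)$ is onto $\T^2$, since $D-I$ is
invertible. As $\D(z+t)-t=\D_{w(t)}z$, the translate $\PP+t$ is a Berg partition
for $\D$ if and only if $w(t)\in X$.

Suppose that a map \eqref{cent} takes $\PP+t$ to $\PP+t'$. It preserves the
lengths of the spines, so the diagonal entries of $M$ are $\pm1$. They are
equal, for otherwise $e+Me$ would be a nonzero lattice vector on an axis. Thus
$M=\pm I$, and the map takes $\PP+t$ to $\PP\pm t+c$. Comparing the midpoints of
the horizontal spines, we get $t'=\pm t+c$. Conversely, if $t'=\pm t+c$ with
$\D c=c$, then $z\mapsto\pm z+c$ is an equivalence. Such a $c$ exists precisely
when $w(t')=\pm w(t)$.

\medskip\noindent
{\it Step 3. Conclusion.}
Both spines of $\PP$ are invariant under $z\mapsto-z$. So the involution
$w\mapsto-w$ preserves $X$, and also the vertical segment
\[
\{w:\ \D_wJ^u\supset J^u\}=S-\D a ,
\]
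which contains $X$. It reverses this segment and fixes only its midpoint. An
involution of $N-1$ points with at most one fixed point has
$\lceil (N-1)/2\rceil=\lfloor N/2\rfloor$ orbits.
\end{proof}

\begin{thebibliography}{A-K-K}

\bibitem[Ad]{Ad} R. L. Adler,
\emph{Symbolic dynamics and Markov partitions},
Bull. Amer. Math. Soc. 35 (1998), 1--56.

\bibitem[A-P]{A-P} R. L. Adler, R. Palais,
\emph{Homeomorphic conjugacy of automorphisms on the torus},
Proc. Amer. Math. Soc. 16 (1965), 1222--1225.

\bibitem[A-W]{A-W} R. L. Adler, B. Weiss,
\emph{Similarity of automorphisms of the torus},
Mem. Amer. Math. Soc. 98 (1970).

\bibitem[A-K-K]{A-K-K} D. V. Anosov, A. V. Klimenko, G. Kolutsky,
\emph{On the hyperbolic automorphisms of the 2-torus and their Markov
partitions}, arXiv:0810.5269.

\bibitem[Ar]{Ar} D. Z. Arov,
\emph{Topological similitude of automorphisms of compact commutative groups},
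Uspehi Mat. Nauk 18 (1963), 133--138 (Russian).

\bibitem[Be]{Be} K. Berg,
\emph{On the conjugacy problem for K-systems},
Ph.D. thesis, University of Minnesota, 1967.

\bibitem[Bo]{Bo} R. Bowen,
\emph{Markov partitions for Axiom A diffeomorphisms},
Amer. J. Math. 92 (1970), 725--747.

\bibitem[Se]{Se} P. S\'e\'ebold,
\emph{On the conjugation of standard morphisms},
Theoret. Comput. Sci. 195 (1998), 91--109.

\bibitem[S-W1]{S-W1} A. Siemaszko, M. P. Wojtkowski,
\emph{Counting Berg partitions}, arXiv:1007.3984 (2010).

\bibitem[S-W2]{S-W2} A. Siemaszko, M. P. Wojtkowski,
\emph{Counting Berg partitions via Sturmian words and substitution tilings},
arXiv:1212.1395 (2012).

\bibitem[Si]{Si} Ya. G. Sinai,
\emph{Construction of Markov partitions},
Funct. Anal. Appl. 2 (1968), 245--253.

\bibitem[Sn]{Sn} M. R. Snavely,
\emph{Markov partitions for the two-dimensional torus},
Proc. Amer. Math. Soc. 113 (1991), 517--527.

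\end{thebibliography}
\end{document}
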